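\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Multilevel Picard approximations solve the\\ Vlasov--Poisson system at the optimal Monte Carlo order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases:} McKean--Vlasov SDEs, Vlasov--Poisson system, Coulomb interaction, multilevel Picard approximations, information-based complexity.}
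\footnotetext{\emph{AMS subject classification:} 65M75, 65C05, 35Q83, 65Y20.}}

\begin{abstract}
Existing multilevel Picard methods for McKean--Vlasov equations do not apply to the Coulomb kernel. We construct volume-preserving multilevel Picard approximations which do, with or without noise and without any cut-off. For merely bounded initial densities they compute the force field, the characteristics, and observables with effort of order $2+$ in every dimension $d$. For the three-dimensional Vlasov--Poisson system this holds on every bounded time interval and for both signs of the force. We also prove that no method for the force field has order below $2$, and that methods which start from independent particles or from a fixed grid have order at least $d$.
\end{abstract}

\section{Introduction}

McKean--Vlasov stochastic differential equations (SDEs) \cite{McKean} are named in part for Vlasov's model of a plasma, in which each charge moves in the field generated by the distribution of all charges. In probabilistic form this model reads
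\begin{equation}\label{eq:MKV}
\begin{split}
X(t)&=X(0)+\int_0^tV(s)\,ds,\\
V(t)&=V(0)+\int_0^t\int K(X(s)-y)\,\P(X(s)\in dy)\,ds+\sigma W(t).
\end{split}
\end{equation}
Here $W$ is a $d$-dimensional standard Brownian motion, $\sigma\ge0$, and the initial value of $Z=(X,V)$ is independent of $W$ and has a density $f_0$. The density $f$ of $Z(t)$ solves
\begin{equation}\label{eq:PDE}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\tfrac{\sigma^2}{2}\Delta_vf,
\qquad E(t,x)=\E[K(x-X(t))].
\end{equation}
For the Coulomb kernel $K(x)=\pm x/|x|^d$ and $\sigma=0$ this is the Vlasov--Poisson system of plasma physics ($+$) and stellar dynamics ($-$). For $\sigma>0$ it is the Vlasov--Poisson--Fokker--Planck system.

We say that a method has order $p$ if it reaches $L^2$-error $\eps$ with effort $O(\eps^{-p})$, and order $p+$ if it has order $p+\delta$ for every $\delta>0$. For sufficiently regular kernels, interacting particles with Euler steps have order $5$, and multilevel particle methods have order $4+$ \cite{STT} and order $3$ \cite{ST}. Hutzenthaler, Kruse, and Nguyen \cite{HKN} reached order $2+$ for Lipschitz kernels and additive noise by means of multilevel Picard (MLP) approximations \cite{EHJK,HJKNW}. Later work treats non-constant diffusion coefficients \cite{NNS1}, jumps \cite{NNS2}, and single-ensemble schemes \cite{BS}. Vlasov's equation is the first motivating example in \cite{HKN}, where the question is raised whether McKean--Vlasov equations admit order $2$ or require a higher order such as $3$. None of these results covers the kernel for which Vlasov wrote down his equation.

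For that kernel the classical convergence theory of particle methods assumes smooth data; see, e.g., \cite{GV}. In three dimensions, $n$ particles with independent initial values and a cut-off at distance $n^{-1/3+}$ achieve the error $n^{-1/3+}$ \cite{LaPi,CCS}. This calls for more than $\eps^{-3}$ particles, each of which still has to be moved through many time steps. Smaller cut-offs are treated in \cite{HLP,FP}. Without cut-off, convergence of the particle system is known for repulsive forces with noise \cite{BJS,FW,JW} and in two dimensions \cite{DJ}, whereas it is open for the three-dimensional Vlasov--Poisson system; cf.\ \cite{NN}. To the best of our knowledge, no method of order $2+$ is known for this system with non-smooth data.

This article answers the above question for Vlasov's equation. The obstacle is the variance. The scheme in \cite{HKN} averages differences $K(x-Y)-K(x-Y')$, where $Y$ and $Y'$ are approximations of the same particle on consecutive levels. For the Coulomb kernel such a difference has infinite variance. If $|Y-Y'|\approx h$ and the kernel is cut off at distance $h$, the variance is still of size $h^{2-d}$ for $d\ge3$, so it grows as the levels become more accurate. Our scheme avoids this in three steps.
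\begin{enumerate}[(a)]\itemsep0pt
\item We apply the force through random kicks at Poisson times. Every realization of an approximate flow is then an exactly volume-preserving bijection of phase space, and it can be run backwards.
\item We sample the \emph{end point} of a particle, with a density adapted to the singularity at $x$. We run one of the two flows backwards to time $0$, evaluate $f_0$ there, and run the other flow forwards.
\item We weight the result by the sum of the sampling densities at the two end points.
\end{enumerate}
The resulting estimator of the difference is unbiased and has size $h\log(1/\eps)$. It involves no Jacobian, no derivative of $f_0$, and no cut-off of the singularity. The logarithm acts as a Lipschitz constant, and it costs only a factor $\eps^{-o(1)}$ because \eqref{eq:MKV} is of second order.

Theorem~\ref{t:MLP} below proves order $2+$ in every dimension and for all kernels which are at most as singular as the Coulomb kernel. Theorem~\ref{t:lower} gives the lower bounds. The next theorem states both results in the physical case.

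\begin{theorem}\label{t:intro}
Let $T,\delta\in(0,\infty)$, let $d=3$, and let $K(x)=\pm x/|x|^3$ with either sign.
\begin{enumerate}[(i)]
\item Let $\sigma\in[0,\infty)$, let $f_0$ be a Borel probability density on $\R^6$ with $\sup_z(1+|z|)^{14}f_0(z)<\infty$, and let $Z$ be the solution of \eqref{eq:MKV} on $[0,T]$ with bounded spatial density. Then there exists $C\in\R$ such that for all $\eps\in(0,1]$, $t\in[0,T]$, $x\in\R^3$, and all $1$-Lipschitz functions $\varphi\colon\R^6\to[-1,1]$ the MLP approximations in \eqref{eq:out}, with suitable parameters, approximate each of
\[
Z(t),\qquad E(t,x),\qquad \E[\varphi(Z(t))]
\]
with $L^2$-error at most $\eps$ and expected computational effort at most $C\eps^{-(2+\delta)}$.
\item Let $\sigma=0$. Then there exist $\gamma>0$ and a set of bounded, compactly supported densities, on which $C$ in (i) can be chosen uniformly, such that the following holds for every $t\in[0,T]$. Every randomized algorithm which approximates $E(t,x)$ with $L^2$-error $\eps$, for all $x$ and all densities in this set, needs in the worst case an expected number of at least $\gamma\eps^{-2}-1$ values or samples of $f_0$. If it only uses independent samples from $f_0$ and values of $f_0$ at points chosen without regard to $f_0$ and $x$, then it needs at least $\gamma\eps^{-3}-1$ of them.
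\end{enumerate}
\end{theorem}

The solution in (i) exists for every $T$. Indeed, under the stated assumption on $f_0$, equation \eqref{eq:PDE} has a weak solution whose spatial density is bounded on $[0,T]\times\R^3$; see \cite{LiPe} for $\sigma=0$ and \cite{Bouchut,PS} for $\sigma>0$. By the superposition principle \cite{Trevisan} it is the law of a solution of \eqref{eq:MKV}. Such solutions are unique; see \cite{Loeper}, or note that this follows from Theorem~\ref{t:MLP}. With this fact, Theorem~\ref{t:intro} is the case $d=3$ of Theorems~\ref{t:MLP} and~\ref{t:lower}.

Some comments are in order. The last statement in (ii) applies to particle and particle-in-cell methods and to methods which read $f_0$ on a fixed grid, regardless of how they treat the force and the time stepping. So both orders in the question of \cite{HKN} occur for Vlasov's equation, and adaptive sampling separates them. For $\sigma=0$ a depth-first implementation of our scheme stores only $O(\log(1/\eps))$ vectors. We do not remove the $\delta$. Our constants are large and depend on $d$ and $T$; only the order is independent of them. For very smooth $f_0$, high-order deterministic methods can be faster.

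Several ingredients have precedents. The telescoping sum comes from multilevel Monte Carlo \cite{Heinrich,Giles} and from \cite{EHJK,HJKNW,HKN}. The weighting in (c) is the balance heuristic of Veach and Guibas \cite{VG}. Backward characteristics are used for the Vlasov--Poisson system in \cite{KW} and, within a branching Monte Carlo method, in \cite{YBFH}. Random kicks are reminiscent of the random batch method \cite{JLL}. The use of the second-order structure against a logarithmic Lipschitz constant is due to \cite{LaPi}; see also \cite{Iacobelli}. The lower bound of order $2$ rests on Bakhvalov's argument; see \cite{Novak}.

Section~\ref{s:sampling} constructs the estimator for the difference of two force fields. Section~\ref{s:MLP} defines the MLP approximations and bounds their error and their effort. Section~\ref{s:lower} contains the lower bounds.

\section{Importance sampling along volume-preserving maps}\label{s:sampling}

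In this section we compare the force fields which two volume-preserving maps generate from the same initial density. We write $|\cdot|$ for the Euclidean norm and $\|Y\|_2=(\E[|Y|^2])^{1/2}$. A \emph{volume-preserving bijection} is a Borel bijection of $\R^{2d}$ with Borel inverse which preserves the Lebesgue measure.

\begin{setting}\label{set}
Let $d\in\N$, $T\in(0,\infty)$, $c\in[1,\infty)$, $\sigma\in[0,\infty)$, and let $\nu$ be the volume of the unit ball of $\R^d$. Let $K\colon\R^d\to\R^d$ be Borel measurable with $K(0)=0$, and assume for all $a\ne0$ and all $b$ with $|a-b|\le|a|/2$ that
\begin{equation}\label{eq:K}
|K(a)|\le c|a|^{1-d}\qquad\text{and}\qquad|K(a)-K(b)|\le c|a-b|\,|a|^{-d}.
\end{equation}
Let $f_0$ be a Borel probability density on $\R^{2d}$ which is \emph{admissible} in the following sense: it satisfies $f_0(z)\le c(1+|z|)^{-2d-2}$ for all $z$, and \eqref{eq:MKV} has a continuous solution $Z=(X,V)$ on $[0,T]$ such that every $X(t)$ has a density $\rho_t\le c$. Let $E(t,x)=\E[K(x-X(t))]$ and $M=c(1+cd\nu)$.

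Let $\mathcal W=\{w\in C([0,T],\R^d)\colon w(0)=0\}$. For $w\in\mathcal W$ let $\bar w(t)=\int_0^tw(s)\,ds$ and let
\[
P^w_t(x,v)=\bigl(x+tv+\bar w(t),\,v+w(t)\bigr)
\]
be the free flow. Finally, let $\eta\in(0,1/4]$, let $L=\log(1+1/\eta)\ge1$, and let $\omega(a)=|a|^{1-d}(\eta+|a|)^{-1}$ for $a\neq0$ and $\omega(0)=0$.
\end{setting}

Lemma~\ref{l:kernel} provides a substitute for the Lipschitz condition. It is a variant of the standard log-Lipschitz estimate.

\begin{lemma}[The kernel and the exact flow]\label{l:kernel}
Assume Setting~\ref{set}. Then
\begin{enumerate}[(i)]\itemsep0pt
\item for all $a,b\in\R^d$ we have $|K(a)-K(b)|\le3c(\eta+|a-b|)(\omega(a)+\omega(b))$,
\item for all $t\in[0,T]$, $x,x'\in\R^d$ we have $|E(t,x)|\le M$ and
\[|E(t,x)-E(t,x')|\le6ML(\eta+|x-x'|),\]
\item for all $w\in\mathcal W$ and $z=(x,v)$ the equations
\[
Y(t)=x+\int_0^tU(s)\,ds,\qquad U(t)=v+w(t)+\int_0^tE(s,Y(s))\,ds
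\]
have a unique solution $\Phi^w_t(z)=(Y(t),U(t))$, the maps $\Phi_t^w$ are volume-preserving bijections, and $Z(t)=\Phi^{\sigma W}_t(Z(0))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
If $|a|>\eta$ and $|a-b|\le|a|/2$, then $|a|^{-d}\le2\omega(a)$, and (i) follows from \eqref{eq:K}. Otherwise $|a|\le\eta+2|a-b|$, so $\eta+|a|$ and $\eta+|b|$ are at most $3(\eta+|a-b|)$. Then (i) follows from $|K(a)|\le c(\eta+|a|)\omega(a)$ and the same bound for $b$.

Splitting the integrals at $|x-y|=1$ gives
\[
\int|x-y|^{1-d}\rho_t(y)\,dy\le cd\nu+1,\qquad\int\omega(x-y)\rho_t(y)\,dy\le cd\nu L+1.
\]
This, \eqref{eq:K}, and (i) prove (ii).

Since (ii) holds for every $\eta\in(0,1/4]$, the field $E$ is log-Lipschitz in $x$, uniformly in $t$. Osgood's criterion for the ordinary differential equation solved by $(Y,U-w)$ gives existence and uniqueness, forwards and backwards in time. The flows of spatial mollifications of $E$ preserve volume by Liouville's theorem, and they and their inverses converge locally uniformly. Hence $\Phi^w_t$ preserves volume. The last claim follows from pathwise uniqueness.
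\end{proof}

Next we define the integrand and the sampling density. Let $R=M(T+T^2)$ and $\chi(u)=\min\{1,(R+1-|u|)^+\}$ for $u\in\R^{2d}$. For $w\in\mathcal W$, $t\in[0,T]$, $x\in\R^d$, $z\in\R^{2d}$, and $\zeta=(y,v)\in\R^{2d}$ let
\begin{equation}\label{eq:k}
k^w_{t,x}(z,\zeta)=f_0(z)\,\chi(\zeta-P^w_tz)\,K(x-y).
\end{equation}
The factor $\chi$ discards trajectories which stray too far from the free flow. It does not affect the exact flow, since $|\Phi^w_tz-P^w_tz|\le R$. Consequently,
\begin{equation}\label{eq:rep}
E(t,x)=\E\int k^{\sigma W}_{t,x}\bigl(z,\Phi^{\sigma W}_tz\bigr)\,dz .
\end{equation}
Let $g$ be the Cauchy density on $\R^d$, which is proportional to $(1+|a|^2)^{-(d+1)/2}$. Define the probability densities
\begin{gather}
p_1(a)=\frac{|a|^{1-d}}{d\nu}\1_{\{0<|a|\le1\}},\qquad p_2(a)=\frac{\omega(a)}{d\nu L}\1_{\{|a|\le1\}},\nonumber\\
q^w_{t,x}(y,v)=\tfrac13\bigl[g(y-\bar w(t))+p_1(x-y)+p_2(x-y)\bigr]\,g(v-w(t)).\label{eq:q}
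\end{gather}
The density $q^w_{t,x}$ is positive and easy to sample. Let $\Gamma,\Gamma'$ have density $g$, let $\mathfrak u$ be uniform on $[0,1]$, and let $\mathfrak e$ be uniform on the unit sphere, all independent. Put $v=w(t)+\Gamma$, and let $y$ be one of
\[
\bar w(t)+\Gamma',\qquad x+\mathfrak u\,\mathfrak e,\qquad x+\eta(e^{L\mathfrak u}-1)\mathfrak e,
\]
chosen uniformly at random. We denote these auxiliary random variables collectively by $\xi$ and the resulting point $(y,v)$ by $\zeta^w_{t,x}(\xi)$.

Lemma~\ref{l:dom} shows that $q^w_{t,x}$ dominates both the integrand and its increments.

\begin{lemma}[Domination]\label{l:dom}
Assume Setting~\ref{set}. Then there exists $\kappa\in[6M,\infty)$, depending only on $d,T,c$, such that $f_0\le\kappa\,g\otimes g$ and such that for all $w,t,x,z$ and all $\zeta=(y,v)$, $\zeta'=(y',v')$ the functions $k=k^w_{t,x}$ and $q=q^w_{t,x}$ satisfy
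\begin{align}
|k(z,\zeta)|&\le\kappa\,q(\zeta),\label{eq:dom1}\\
|k(z,\zeta)-k(z,\zeta')|&\le\kappa\bigl(L\eta+L|y-y'|+|v-v'|\bigr)\bigl(q(\zeta)+q(\zeta')\bigr).\label{eq:dom2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:dom}]
In this proof $C$ denotes constants which depend only on $d,T,c$. The bound $f_0\le C\,g\otimes g$ is immediate from the decay of $f_0$. Write $\chi_0=\chi(\zeta-P^w_tz)$ and $\chi_1=\chi(\zeta'-P^w_tz)$. If $\chi_0>0$, then
\[
|(y-\bar w(t),v-w(t))|\le(1+T)|z|+R+1,
\]
and therefore $f_0(z)\le Cg(y-\bar w(t))g(v-w(t))$. For $|x-y|\le1$ we compare with the terms $p_1$ and $p_2$ in \eqref{eq:q}, and for $|x-y|>1$ with the first term. This shows that $\chi_0>0$ implies
\begin{equation}\label{eq:dom3}
f_0(z)|K(x-y)|\le Cq(\zeta)\qquad\text{and}\qquad f_0(z)\,\omega(x-y)\le CLq(\zeta).
\end{equation}
The first inequality proves \eqref{eq:dom1}. For \eqref{eq:dom2} we may assume $\chi_0\ge\chi_1$. Then
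\[
k(z,\zeta)-k(z,\zeta')=f_0(z)(\chi_0-\chi_1)K(x-y)+f_0(z)\chi_1\bigl(K(x-y)-K(x-y')\bigr).
\]
The first summand vanishes unless $\chi_0>0$. As $\chi$ is $1$-Lipschitz, it is bounded by $C|\zeta-\zeta'|q(\zeta)$. The second summand vanishes unless $\chi_0$ and $\chi_1$ are both positive. In that case Lemma~\ref{l:kernel}(i) and \eqref{eq:dom3}, applied to $\zeta$ and to $\zeta'$, bound it by $CL(\eta+|y-y'|)(q(\zeta)+q(\zeta'))$. This proves \eqref{eq:dom2}.
\end{proof}

Lemma~\ref{l:two} is the sampling step. It requires no continuity of the two maps or of $f_0$.

\begin{lemma}[Two-sided sampling]\label{l:two}
In the situation of Lemma~\ref{l:dom} let $\Psi,\Psi'$ be volume-preserving bijections and let $\zeta$ have density $q$. Let $z=\Psi^{-1}\zeta$ or $z=(\Psi')^{-1}\zeta$ according to an independent fair coin, let $(y,v)=\Psi z$ and $(y',v')=\Psi'z$, and let
\begin{equation}\label{eq:Delta}
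\Delta=2\,\frac{k(z,\Psi z)-k(z,\Psi'z)}{q(\Psi z)+q(\Psi'z)}.
\end{equation}
Then
\begin{gather*}
\E[\Delta]=\int k(u,\Psi u)\,du-\int k(u,\Psi'u)\,du,\\
|\Delta|\le2\kappa\min\bigl\{1,\;L\eta+L|y-y'|+|v-v'|\bigr\}.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:two}]
Since both maps preserve volume, $z$ has the density $\frac12(q\circ\Psi+q\circ\Psi')$. Both integrals converge absolutely by \eqref{eq:dom1}. This proves the identity. The bound follows from \eqref{eq:dom1} and \eqref{eq:dom2}.
\end{proof}

\section{Multilevel Picard approximations of singular McKean--Vlasov SDEs}\label{s:MLP}

We now define the scheme and prove that it has order $2+$. Its building blocks are flows driven by kicks. Given finitely many distinct times $s_i\in(0,T]$ and Borel maps $F_i\colon\R^d\to\R^d$, we define $\Psi^w_t(x,v)=(Y(t),U(t))$ by
\begin{equation}\label{eq:kick}
Y(t)=x+\int_0^tU(s)\,ds,\qquad U(t)=v+w(t)+\sum_{s_i\le t}F_i(Y(s_i)).
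\end{equation}
The map $\Psi^w_t$ is a composition of free motions $P^w_s\circ(P^w_r)^{-1}$ and shears $(y,u)\mapsto(y,u+F_i(y))$. By Fubini's theorem it is a volume-preserving bijection, however irregular the $F_i$ are. Its inverse is computed by undoing these steps in reverse order.

Fix $m\in\{4,5,\dots\}$ and $N\in\N$, and put $\eta=m^{-N}$. For $n=0,1,\dots,N$ we define recursively a random flow $\Psi_n=(\Psi^w_{n,t})_{w,t}$ and a random function $G_n\colon[0,T]\times\R^d\to\R^d$.

\begin{itemize}
\item \emph{The flow $\Psi_n$.} For every $\ell\in\{0,\dots,n-1\}$ take a Poisson process on $(0,T]$ of rate $m^{n-\ell}$. Attach to each of its points $s$ the kick $m^{\ell-n}G(s,\cdot)$, where $G$ is a fresh copy of $G_\ell$. All Poisson processes and all copies are independent. Then $\Psi_n$ is the flow \eqref{eq:kick} with these kicks. In particular, $\Psi_0=P$.
\item \emph{The estimator $G_n$.} Take independently a Brownian motion $W'$, the variables $\xi$, a fair coin and, if $n\ge1$, copies of $\Psi_n$ and $\Psi_{n-1}$. Put $w=\sigma W'$ and, for given $(t,x)$, put $\zeta=\zeta^w_{t,x}(\xi)$. Let
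\[G_0(t,x)=k^w_{t,x}\bigl((P^w_t)^{-1}\zeta,\zeta\bigr)\big/q^w_{t,x}(\zeta).\]
For $n\ge1$ let $G_n(t,x)$ be the quantity \eqref{eq:Delta} with $\Psi=\Psi^w_{n,t}$ and $\Psi'=\Psi^w_{n-1,t}$.
\end{itemize}
By induction, these objects are jointly measurable in their arguments and the underlying random variables. For observables we use the same $w$, $\Psi_n$, $\Psi_{n-1}$ together with an independent point $z$ of density $g\otimes g$, and we put
\[
H_n(t,\varphi)=\frac{f_0(z)}{(g\otimes g)(z)}\Bigl(\varphi(\Psi^w_{n,t}z)-\varphi(\Psi^w_{n-1,t}z)\Bigr),
\]
where the second term is omitted for $n=0$. Let $G_{\ell,j}$ and $H_{\ell,j}$ be independent copies of $G_\ell$ and $H_\ell$, and let $\Psi_N$ be independent of $(Z(0),W)$. The MLP approximations are
\begin{equation}\label{eq:out}
\begin{gathered}
\mathcal Z(t)=\Psi^{\sigma W}_{N,t}(Z(0)),\qquad
\mathcal E(t,x)=\sum_{\ell=0}^{N-1}\frac1{m^{N-\ell}}\sum_{j=1}^{m^{N-\ell}}G_{\ell,j}(t,x),\\
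\mathcal I(t,\varphi)=\sum_{\ell=0}^{N-1}\frac1{m^{N-\ell}}\sum_{j=1}^{m^{N-\ell}}H_{\ell,j}(t,\varphi).
\end{gathered}
\end{equation}

We count one unit of effort for each evaluation of $f_0$, $K$, or $\varphi$, each scalar random variable, each arithmetic operation or comparison, and each elementary function. To compute $\mathcal Z(t)$, the algorithm is given $Z(0)$ and reads $W$ and its time integral at $t$ and at the kick times, also at unit cost. Every copy of a flow or of an estimator is evaluated at a single point only. The random maps are therefore never constructed in full.

\begin{theorem}\label{t:MLP}
Assume Setting~\ref{set} and let $\kappa$ be the constant of Lemma~\ref{l:dom}. For $m\in\{4,5,\dots\}$ and $N\in\N$ let $\eta=m^{-N}$, $L=\log(1+1/\eta)$, and $\lambda=(28\kappa)^2mL^{2/3}$. Then
\begin{enumerate}[(i)]
\item for all $t\in[0,T]$, $x\in\R^d$, and all $1$-Lipschitz $\varphi\colon\R^{2d}\to[-1,1]$, each of the errors
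\[
\|\mathcal Z(t)-Z(t)\|_2,\qquad\|\mathcal E(t,x)-E(t,x)\|_2,\qquad\bigl\|\mathcal I(t,\varphi)-\E[\varphi(Z(t))]\bigr\|_2
\]
is at most $\sqrt\lambda\,e^{\lambda T}2^Nm^{-N/2}$,
\item the expected effort for computing one of $\mathcal Z(t)$, $\mathcal E(t,x)$, $\mathcal I(t,\varphi)$ is at most $C_0(1+2T)^Nm^N$, where $C_0$ depends only on $d$ and $T$, and
\item for every $\eps\in(0,1]$ there exist $m$ and $N$, depending only on $\eps,d,T,c$, such that the errors in (i) are at most $\eps$ and such that for every $\delta\in(0,1)$ the expected effort is at most $C\eps^{-(2+\delta)}$, where $C$ depends only on $\delta,d,T,c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:MLP}]
Put $\Lambda=1+L/\lambda$. We have $\Lambda\le2L^{1/3}$, and $\log(1+r)\le\sqrt r$ for $r\ge0$. Together with $m\ge4$ and $\kappa\ge1$ this yields
\begin{equation}\label{eq:par}
L\eta\le m^{-N/2},\qquad\sum_{j\ge1}m^{-j/2}\le1,\qquad7\kappa\Lambda\sqrt{m/\lambda}\le\tfrac12,\qquad\kappa L\lambda^{-2}\le\tfrac12 .
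\end{equation}
The proof has six steps. Step~1 introduces an error quantity which covers both directions of time. Step~2 bounds the bias and the second moments of the estimators, and Step~3 bounds the statistical error of the flows. Step~4 solves the resulting recursion, from which Step~5 derives (i). Step~6 treats the effort.

\smallskip
\emph{Step 1.} We define the error of level $n$. Fix a deterministic $w\in\mathcal W$ and consider the following two ways of choosing an initial point $z$ and a time $\tau$:
\begin{enumerate}\itemsep0pt
\item[(F)] $z\in\R^{2d}$ is deterministic and $\tau=T$;
\item[(B)] $\tau\in[0,T]$ and $\zeta\in\R^{2d}$ are deterministic and $z=(\Psi^w_{n,\tau})^{-1}\zeta$.
\end{enumerate}
In both cases write $(Y(t),U(t))=\Psi^w_{n,t}z$ and $(Y^*(t),U^*(t))=\Phi^w_tz$ for $t\in[0,\tau]$. Thus in case (B), too, we compare with the exact trajectory that has the same \emph{initial} point. Let $b_n$ be the supremum of $e^{-\lambda t}\|U(t)-U^*(t)\|_2$ over all $w$, all choices (F) and (B), and all $t\in[0,\tau]$. Integration in time shows that
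\begin{equation}\label{eq:bn}
\|U(t)-U^*(t)\|_2\le e^{\lambda t}b_n,\qquad\|Y(t)-Y^*(t)\|_2\le e^{\lambda t}b_n/\lambda .
\end{equation}
By \eqref{eq:dom1} and Lemma~\ref{l:two} we have $|G_0|\le\kappa$ and $|G_\ell|\le2\kappa$. Since $|E|\le\kappa$ and the number of kicks is Poisson distributed, $b_n$ is finite. Moreover, $b_0\le\sup_{t\ge0}\kappa te^{-\lambda t}\le1$. We put
\[
\beta_n=m^{n/2}b_n,\qquad S_n=1+\sum_{\ell=0}^{n-1}\beta_\ell .
\]

\smallskip
\emph{Step 2.} We estimate the bias and the second moments of $G_\ell$. Let $E_{-1}=0$ and
\[
E_\ell(t,x)=\E\int k^{\sigma W'}_{t,x}\bigl(z,\Psi^{\sigma W'}_{\ell,t}z\bigr)\,dz,\qquad\ell\ge0 .
\]
Condition on $W'$ and on the flows. Lemma~\ref{l:two}, or a change of variables if $\ell=0$, shows that
\begin{equation}\label{eq:mean}
\E[G_\ell(t,x)]=E_\ell(t,x)-E_{\ell-1}(t,x).
\end{equation}
Next let $\ell\ge1$ and condition instead on $W'$, $\xi$, and the coin. Then $w$ and $\zeta$ are fixed, and the two flows are still independent and have their original laws. Let $i\in\{\ell-1,\ell\}$ be the level selected by the coin and let $j$ be the other level, so that $z=(\Psi^w_{i,t})^{-1}\zeta$. Case (B) with $\tau=t$ shows that \eqref{eq:bn} with $n=i$ applies to $\Psi^w_{i,t}z-\Phi^w_tz$. Since $z$ is independent of $\Psi_j$, case (F) shows that \eqref{eq:bn} with $n=j$ applies to $\Psi^w_{j,t}z-\Phi^w_tz$. The triangle inequality and Lemma~\ref{l:two} now give
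\begin{equation}\label{eq:G}
\|G_\ell(t,x)\|_2\le2\kappa e^{\lambda t}\bigl(L\eta+\Lambda(b_\ell+b_{\ell-1})\bigr).
\end{equation}
We repeat this argument with $\Psi=\Psi^w_{\ell,t}$ and with the exact flow $\Psi'=\Phi^w_t$. By \eqref{eq:rep} the corresponding $\Delta$ has mean $E_\ell(t,x)-E(t,x)$. Hence, for all $\ell\ge0$,
\begin{equation}\label{eq:bias}
|E_\ell(t,x)-E(t,x)|\le2\kappa e^{\lambda t}(L\eta+\Lambda b_\ell).
\end{equation}
Let $1\le n\le N$. From $|G_0|\le\kappa$, \eqref{eq:G}, and \eqref{eq:par} we obtain
\begin{equation}\label{eq:sumG}
\begin{split}
\sum_{\ell=0}^{n-1}m^{(\ell-n)/2}\sup_x\|G_\ell(t,x)\|_2
&\le e^{\lambda t}m^{-n/2}\Bigl(3\kappa+2\kappa\Lambda(1+\sqrt m)\sum_{\ell=0}^{n-1}\beta_\ell\Bigr)\\
&\le4\kappa\Lambda\sqrt m\,e^{\lambda t}m^{-n/2}S_n .
\end{split}
\end{equation}
Similarly, \eqref{eq:bias} gives
\begin{equation}\label{eq:bias2}
\sup_x|E_{n-1}(t,x)-E(t,x)|\le2\kappa\Lambda\sqrt m\,e^{\lambda t}m^{-n/2}S_n .
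\end{equation}

\smallskip
\emph{Step 3.} We estimate the statistical error of $\Psi_n$ for $1\le n\le N$. Consider case (F) or (B), and let $(s_i,F_i)$ be the kicks of $\Psi_n$. For $t\in[0,\tau]$ let
\[
\mathcal M(t)=\sum_{s_i\le t}F_i(Y(s_i))-\int_0^tE_{n-1}(s,Y(s))\,ds .
\]
The kicks of level $\ell$ form a marked Poisson process of rate $m^{n-\ell}$ and carry the weight $m^{\ell-n}$. By \eqref{eq:mean}, the mean kick per unit time at $(s,y)$ is
\[\sum_{\ell=0}^{n-1}\E[G_\ell(s,y)]=E_{n-1}(s,y).\]

In case (F), the process $Y$ is continuous and $Y(s)$ is determined by the marked points in $(0,s)$. So $Y$ is predictable and $\mathcal M(t)$ is a compensated Poisson integral. In case (B), the process $Y$ is continuous and $Y(s)$ is determined by $\zeta$, $w$, and the marked points in $(s,\tau]$. So $Y$ is predictable for the time-reversed point process, which is again Poisson. Then $\mathcal M(t)$ is a compensated Poisson integral over the reversed time interval $[\tau-t,\tau]$.

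In both cases the isometry for such integrals and \eqref{eq:sumG} yield
\begin{equation}\label{eq:mart}
\begin{split}
\|\mathcal M(t)\|_2&\le\Bigl(\int_0^t\sum_{\ell=0}^{n-1}m^{\ell-n}\sup_y\|G_\ell(s,y)\|_2^2\,ds\Bigr)^{1/2}\\
&\le4\kappa\Lambda\sqrt{m/\lambda}\;e^{\lambda t}m^{-n/2}S_n .
\end{split}
\end{equation}

\smallskip
\emph{Step 4.} We solve the recursion for $b_n$. In both cases the two trajectories start at the same point. Hence, pathwise,
\[
\begin{split}
U(t)-U^*(t)=\mathcal M(t)&+\int_0^t(E_{n-1}-E)(s,Y(s))\,ds\\
&+\int_0^t\bigl(E(s,Y(s))-E(s,Y^*(s))\bigr)\,ds .
\end{split}
\]
We bound the first term by \eqref{eq:mart}, the second by \eqref{eq:bias2}, and the third by Lemma~\ref{l:kernel}(ii) and \eqref{eq:bn}. This gives
\[
b_n\le\Bigl(4\kappa\Lambda\sqrt{m/\lambda}+\frac{2\kappa\Lambda\sqrt m}{\lambda}\Bigr)m^{-n/2}S_n+\frac{\kappa L\eta}{\lambda}+\frac{\kappa L}{\lambda^2}\,b_n .
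\]
With \eqref{eq:par} and $\lambda\ge1$ we conclude that
\[
\beta_n\le7\kappa\Lambda\sqrt{m/\lambda}\,S_n+\tfrac12\beta_n\le\tfrac12S_n+\tfrac12\beta_n .
\]
Since $\beta_n$ is finite, $\beta_n\le S_n$. This also holds for $n=0$, by Step~1. Thus $S_{n+1}\le2S_n$, and therefore
\begin{equation}\label{eq:beta}
\beta_n\le S_n\le2^n\qquad\text{for }0\le n\le N.
\end{equation}

\smallskip
\emph{Step 5.} We prove (i). Condition on $(Z(0),W)$. Case (F), \eqref{eq:bn}, \eqref{eq:beta}, and Lemma~\ref{l:kernel}(iii) show that
\[
\|\mathcal Z(t)-Z(t)\|_2\le(1+1/\lambda)e^{\lambda t}2^Nm^{-N/2},
\]
and we have $1+1/\lambda\le\sqrt\lambda$.

By \eqref{eq:mean}, $\mathcal E(t,x)$ has mean $E_{N-1}(t,x)$. By independence, its standard deviation is at most the left-hand side of \eqref{eq:sumG} with $n=N$. Together with \eqref{eq:bias2}, \eqref{eq:beta}, and \eqref{eq:par} this shows that
\[
\|\mathcal E(t,x)-E(t,x)\|_2\le6\kappa\Lambda\sqrt m\,e^{\lambda t}2^Nm^{-N/2}\le\sqrt\lambda\,e^{\lambda t}2^Nm^{-N/2}.
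\]
Finally, the bound $f_0\le\kappa\,g\otimes g$ and case (F) give $|H_0|\le\kappa$ and, for $\ell\ge1$,
\begin{gather*}
\|H_\ell(t,\varphi)\|_2\le2\kappa e^{\lambda t}(b_\ell+b_{\ell-1}),\\
\Bigl|\sum_{\ell=0}^{N-1}\E[H_\ell(t,\varphi)]-\E[\varphi(Z(t))]\Bigr|\le2\kappa e^{\lambda t}b_{N-1}.
\end{gather*}
These bounds are at least as good as \eqref{eq:G} and \eqref{eq:bias}. Hence the estimate for $\mathcal E$ also holds for $\mathcal I$. This proves (i).

\smallskip
\emph{Step 6.} We prove (ii) and (iii). Let $\mathcal C_n$ be the supremum, over all arguments, of the expected effort for one evaluation of $G_n$ or $H_n$. For such an evaluation we first generate the kick times of $\Psi_n$ and $\Psi_{n-1}$ in increasing order, together with their levels. Then we generate the Gaussian Markov process $(w,\bar w)$ exactly at these times and at $t$. This takes bounded expected effort per kick. Afterwards we run each of the two flows once, evaluating one estimator per kick. The expected number of kicks of level $\ell$ in the two flows is at most $2Tm^{n-\ell}$. Hence there is $C_1$, depending only on $d$, such that
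\[
\mathcal C_n\le C_1+2T\sum_{\ell=0}^{n-1}m^{n-\ell}(C_1+\mathcal C_\ell).
\]
The numbers $a_n=m^{-n}(C_1+\mathcal C_n)$ thus satisfy $a_n\le2C_1+2T\sum_{\ell<n}a_\ell$. By induction, $a_n\le2C_1(1+2T)^n$. Each quantity in \eqref{eq:out} has expected effort at most $C_1+(1+T)m^N\sum_{\ell<N}a_\ell$. This proves (ii).

For (iii) take $m=m_N=\lceil4N^{1/4}\rceil$. Then $L\le2N\log m_N$. Since $\frac14+\frac23<1$, it follows that $\lambda\le C_2N$ with $C_2$ depending only on $d,T,c$. By (i) and (ii) there is $A\ge1$, depending only on $d,T,c$, such that the errors are at most $A^Nm_N^{-N/2}$ and the expected effort is at most $A^Nm_N^N$.

Let $N$ be minimal with $A^Nm_N^{-N/2}\le\eps$. If $N=1$, the effort is at most $4A$. If $N\ge2$, then $\eps<A^{N-1}m_{N-1}^{-(N-1)/2}$ and $m_N\le2m_{N-1}$. Hence, for $\delta\in(0,1)$,
\[
A^Nm_N^N\,\eps^{2+\delta}\le(2A^4)^N\,m_{N-1}^{\,1-(N-1)\delta/2}.
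\]
The right-hand side is bounded in $N$ because $m_N\to\infty$. This proves (iii) and completes the proof of Theorem~\ref{t:MLP}.
\end{proof}

\section{Lower bounds for the computational effort}\label{s:lower}

In this section an algorithm receives $(t,x)$ and returns an approximation of $E(t,x)$. It may use randomness and arbitrary measurable computations, but it learns about $f_0$ only through \emph{queries}. A query is either a value $f_0(z)$ at a point of the algorithm's choice or a fresh sample from $f_0$.

We call the algorithm \emph{oblivious} if it uses fixed numbers of samples and values, and if the evaluation points are independent of the samples and have a joint law which depends neither on $f_0$ nor on $x$. Theorem~\ref{t:lower} shows that the order $2$ cannot be improved, and that the order of oblivious algorithms grows with the dimension.

\begin{theorem}\label{t:lower}
Let $d\in\{2,3,\dots\}$, $T\in(0,\infty)$, $\sigma=0$, and $K(x)=\pm x/|x|^d$ with either sign. Then there exist $c\in[1,\infty)$, $\gamma\in(0,\infty)$, and a set $\mathcal F$ of compactly supported densities, all admissible with the constant $c$, such that the following holds. Let $t\in[0,T]$ and $\eps>0$, and consider an algorithm which approximates $E(t,x)$ with $L^2$-error at most $\eps$ for all $f_0\in\mathcal F$ and $x\in\R^d$. Let $\mathfrak n$ be the supremum of its expected number of queries. Then
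\begin{enumerate}[(i)]\itemsep0pt
\item $\mathfrak n+1\ge\gamma\eps^{-2}$, and
\item $\mathfrak n+1\ge\gamma\eps^{-d}$ if the algorithm is oblivious.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We may assume $\mathfrak n<\infty$. Step~1 constructs spherically symmetric solutions whose field is known exactly. Steps~2 and~3 use them to prove (i) and (ii).

\smallskip
\emph{Step 1.} Let $c_0=1+d\nu$. If $0\le\rho\le\bar\rho$ has mass $\mu$, then splitting the integral at the radius $(\mu/\bar\rho)^{1/d}$ gives
\begin{equation}\label{eq:interp}
\int|x-y|^{1-d}\rho(y)\,dy\le c_0\,\bar\rho^{\,1-1/d}\mu^{1/d}.
\end{equation}
Choose $\alpha>0$ so small that $\bar\rho=2^d\nu\alpha$ and $\varrho=(\alpha\nu^2)^{-1/d}$ satisfy
\begin{equation}\label{eq:small}
c_0\,\bar\rho^{\,1-1/d}\,T<1\qquad\text{and}\qquad\varrho\ge T+3 .
\end{equation}
Consider the sets
\[
B=\{|x|\le\varrho,\ |v|\le1\},\qquad B'=\{\varrho+6T\le|x|\le\varrho',\ |v|\le1\}.
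\]
The set $B$ has volume $1/\alpha$, and we choose $\varrho'$ so that $B'$ has the same volume. Let $\mathcal F_0$ consist of the densities $\alpha\1_D$, where $D\subseteq B\cup B'$ is a Borel set of volume $1/\alpha$ which is invariant under $(x,v)\mapsto(Ox,Ov)$ for all orthogonal matrices $O$. Let $\mathcal F$ consist of the translates in $x$ of these densities by vectors of length at most $1$.

We check admissibility. The kernels $K_j(x)=\pm x/\max\{|x|,1/j\}^d$, $j\in\N$, are Lipschitz continuous, so \eqref{eq:MKV} has a solution for each of them. As long as all speeds are at most $2$, volume preservation bounds the spatial density by $\bar\rho$. Then \eqref{eq:interp} and \eqref{eq:small} bound the field by a constant smaller than $1/T$. By continuity, all speeds stay below $2$ on $[0,T]$.

The kernels $K_j$ and $K$ satisfy \eqref{eq:K} with a common constant. By Lemma~\ref{l:kernel}(i) and the bounds on densities and speeds, the corresponding fields are uniformly log-Lipschitz in $(t,x)$. Along a subsequence the fields and their flows converge locally uniformly. As the densities are uniformly bounded, the limit solves \eqref{eq:MKV} for $K$. It has spatial density at most $\bar\rho$ and speeds at most $2$. Hence all densities in $\mathcal F$ are admissible with a common constant $c$.

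Theorem~\ref{t:MLP} shows that $E$ is determined by $f_0$. Therefore, for $f_0\in\mathcal F_0$, the density $\rho_t$ is spherically symmetric. Newton's shell theorem gives
\begin{equation}\label{eq:Newton}
E(t,x)=K(x)\int_{|y|\le|x|}\rho_t(y)\,dy .
\end{equation}
Moreover, particles from $B$ stay in $\{|x|\le\varrho+2T\}$ and particles from $B'$ stay in $\{|x|\ge\varrho+4T\}$.

\smallskip
\emph{Step 2.} We prove (i). Let $n=\max\{1,\lceil2\mathfrak n\rceil\}$. Partition $B$ and $B'$ according to $|x|$ into shells $B_1,\dots,B_n$ and $B_1',\dots,B_n'$ of equal volume. Let $\iota_1,\dots,\iota_n$ be independent fair bits, and let $D$ be the union of the $B_j$ with $\iota_j=1$ and the $B'_j$ with $\iota_j=0$. Then $f_0=\alpha\1_D\in\mathcal F_0$. At a fixed point $x_*$ with $|x_*|=\varrho+3T$, formula \eqref{eq:Newton} gives
\[
E(t,x_*)=K(x_*)\,\frac1n\sum_{j=1}^n\iota_j .
\]
A value of $f_0$ can be found by reading at most one bit. A sample from $f_0$ can be generated by reading one bit with a uniformly chosen index. Given the algorithm's randomness and the bits it has read, the unread bits are still independent and fair. Their expected number is at least $n-\mathfrak n\ge n/2$. The mean squared error is at least the expected conditional variance of $E(t,x_*)$, so
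\[
\eps^2\ge\frac{|K(x_*)|^2}{8n}.
\]
Since $n\le2\mathfrak n+1$, this proves (i).

\smallskip
\emph{Step 3.} We prove (ii). Let $n=\lceil6(\mathfrak n+1)\varrho^d\rceil$, $\mu=1/n$, and $r=\varrho\mu^{1/d}$. Then $\mu\le r^d$ and
\begin{equation}\label{eq:r}
\frac1{7(\mathfrak n+1)}\le r^d\le\frac1{6(\mathfrak n+1)}.
\end{equation}
The set $Q=\{(x,v)\colon|x+tv|\le r,\ |v|\le1\}$ is contained in $B$ and has volume $\mu/\alpha$. Partition $B'$ into $n$ shells as in Step~2, let $i$ be uniform on $\{1,\dots,n\}$, and define
\[
f^0=\alpha\1_{B'},\qquad f^1=\alpha\1_{Q\cup(B'\setminus B_i')} .
\]
Both densities belong to $\mathcal F_0$. Fix $x_r$ with $|x_r|=3r$. By \eqref{eq:Newton}, the field of $f^0$ vanishes at $(t,x_r)$.

For $f^1$, the particles from $Q$ feel only their own field, again by \eqref{eq:Newton}. By \eqref{eq:interp} and \eqref{eq:small} this field is at most $\mu^{1/d}/T=r/(\varrho T)$. So these particles deviate from free motion by at most $rT/\varrho\le r$, and at time $t$ they all lie in $\{|x|\le2r\}$. Hence the field of $f^1$ at $(t,x_r)$ has norm
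\[
h=\mu(3r)^{1-d}=3^{1-d}\varrho^{-d}r .
\]

Now translate both densities in $x$ by the same independent vector $u$, uniform on the unit ball, and ask for the field at $(t,x_r+u)$. A fixed point of phase space lies in the translate of $Q$ with probability at most $r^d$, and in the translate of $B_i'$ with probability at most $\mu$. The evaluation points of an oblivious algorithm are independent of $(u,i)$. So each value query distinguishes the two inputs with probability at most $2r^d$. The two densities have total variation distance $\mu$, so each pair of samples can be coupled to differ with probability $\mu\le r^d$.

By \eqref{eq:r}, the two runs of the algorithm can thus be coupled to give the same output with probability at least $1/2$. On this event the sum of the two squared errors is at least $h^2/2$. Therefore $2\eps^2\ge h^2/4$, and so $r\le\sqrt8\,3^{d-1}\varrho^d\eps$. This and \eqref{eq:r} prove (ii) and complete the proof of Theorem~\ref{t:lower}.
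\end{proof}

\end{document}
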